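\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{remark}
\newtheorem*{exampleIntro}{Example}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\ssucceq}{\mathrel{\succeq\!\!\succeq}}
\newcommand{\ble}{\trianglelefteq}

\begin{document}

\title[Hyperplane sections and components of the Hilbert scheme]{Hyperplane sections of Borel-fixed ideals and components of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

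\begin{abstract}
Kambe and Lella proposed the number of sources of a degeneration graph as a lower bound for the number of irreducible components of the Hilbert scheme. Their argument depends on a conjecture, which we disprove in $\PP^n$ for every $n\geqslant 3$.

Then, we consider a stronger bound: the number of hyperplane sections of the Borel-fixed points. We prove it for all Hilbert schemes of curves and for all Hilbert schemes of $\PP^3$. For arbitrary $n$ and arbitrary Hilbert polynomial, we prove it whenever the number of sections exceeds an absolute constant. We also prove the bound of Kambe and Lella for all Hilbert schemes of $\PP^4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Hilb^n_p$ be the Hilbert scheme of subschemes of $\PP^n$ with Hilbert polynomial $p$, in characteristic $0$. It is connected \cite{Ha66}, and the incidence graph of its irreducible components has radius at most $\deg p+1$ \cite{Re}, an order of growth that is now known to be optimal \cite{Ra}. Much less is known about the number $\cc$ of these components.

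Every component contains a Borel-fixed point, so one may try to estimate $\cc$ from the finite list of Borel-fixed ideals. Given a term order $\Omega$, Bertone, Cioffi and Roggero define a partial order $\ssucceq_\Omega$ on this list. They prove that $\cc\geqslant\mm(\Omega)$, where $\mm(\Omega)$ is the number of maximal elements \cite[Proposition 9]{BCR}. Kambe and Lella \cite{KL} arrange the same ideals in a directed graph, the \emph{$\Omega$-degeneration graph}. We call \emph{source} a vertex with no incoming edge, and we denote by $\so(\Omega)$ the number of sources. The last theorem in the introduction of \cite{KL} is the inequality
\begin{equation}\label{eq:KL}
\cc\geqslant\so(\Omega)\qquad\text{for every term order }\Omega .
\end{equation}
It is conditional on \cite[Conjecture 5.17]{KL}, which asserts that every degeneration graph is induced by some term order $\Omega$ with $\mm(\Omega)=\so(\Omega)$.

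There is a third invariant, which involves no term order: the number $\hh$ of distinct hyperplane sections of the Borel-fixed points. These sections are the double saturations used in \cite{Re}. By \cite[Propositions 5.3 and 5.22]{KL},
\[
\mm(\Omega)\leqslant\so(\Omega)\leqslant\hh .
\]

\begin{exampleIntro}
The scheme $\Hilb^3_{3t+1}$ has two components \cite{PS}. Its three Borel-fixed points have two hyperplane sections, $(x_3,x_2^3)$ and $(x_3,x_2)^2$. Its degeneration graphs are orientations of a path on three vertices \cite[Section 4]{KL}. For both ends to be sources one needs $x_0^2x_3>_\Omega x_2^3$ and $x_2^2>_\Omega x_1x_3$, which is impossible. Hence $\so(\Omega)=1$ for all $\Omega$, while $\hh=\cc=2$.
\end{exampleIntro}

This leads to two questions.
\begin{enumerate}
\item[\it (Q1)] Is the conjecture of Kambe and Lella true?
\item[\it (Q2)] Does \eqref{eq:KL} hold regardless of the conjecture? Does one even have $\cc\geqslant\hh$?
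\end{enumerate}
We answer the first one completely.

\begin{theoremIntro}[Theorem \ref{thm:counter}]
The conjecture holds for $n\leqslant2$. For every $n\geqslant 3$ it fails for $\Hilb^n_{36t-148}$.
\end{theoremIntro}

Thus \eqref{eq:KL} needs a different proof, already for space curves. Our main result is the following.

\begin{theoremIntro}[Theorems \ref{thm:small}, \ref{thm:curves} and \ref{thm:general}]
There is a constant $\kappa$, independent of $n$ and $p$, such that $\cc\geqslant\hh$ in each of the following cases:
\[
\text{\rm(i) } \deg p\leqslant 1;\qquad\text{\rm(ii) } n\leqslant 3;\qquad\text{\rm(iii) } \hh>\kappa .
\]
Inequality \eqref{eq:KL} holds in these cases, and also for $n=4$.
\end{theoremIntro}

In particular, $\cc\geqslant\hh-\kappa$ for every Hilbert scheme of projective space. We do not settle \textit{(Q2)} completely: \eqref{eq:KL} remains open when $n\geqslant5$, $\deg p\geqslant2$ and $\hh\leqslant\kappa$ hold simultaneously, and we do not compute $\kappa$.

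Hyperplane sections with different Hilbert functions are easily seen to give different components. The difficulty is that many sections can share a Hilbert function. We show that when this happens often, there is room for many components parametrizing disconnected schemes. We build them from the extremal curves of \cite{Ha94,MDP} and from the elementary components of Hilbert schemes of points found by Iarrobino and Emsalem \cite{IE}, Satriano and Staal \cite{SS}, and Jelisiejew \cite{Je24}.

\medskip
\paragraph{\bf Organization} Section \ref{sec:prel} fixes the notation. In Section \ref{sec:sources}, we study the sources of a degeneration graph and give the counterexample. In Section \ref{sec:elementary}, we construct components. In Section \ref{sec:applications}, we compare their number with $\so(\Omega)$ and $\hh$.

\section{Preliminaries}\label{sec:prel}

Let $\kk$ be algebraically closed of characteristic $0$, and let $S=\kk[x_0,\dots,x_n]$ with $x_0<\dots<x_n$. The Hilbert polynomial of a nonempty proper subscheme of $\PP^n$ has a unique \emph{Gotzmann decomposition}
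\[
p(t)=\sum_{i=1}^r\binom{t+a_i-i+1}{a_i},\qquad n>a_1\geqslant\dots\geqslant a_r\geqslant0,
\]
and every saturated ideal with Hilbert polynomial $p$ is $r$-regular \cite{Go}. Let $\mathsf S^n_p$ be the set of saturated Borel-fixed (equivalently, strongly stable) ideals with Hilbert polynomial $p$. Their minimal generators do not involve $x_0$. We therefore set $x_0=1$, and \emph{monomial} means monomial in $x_1,\dots,x_n$.

Let $|u|_i$ be the degree of $u$ in $x_i,\dots,x_n$, and let $\min u$ be the least index of a variable dividing $u$, with $\min 1=n$. We write $u\ble v$, and we say that $u$ is \emph{below} $v$, if $|u|_i\leqslant|v|_i$ for all $i\geqslant1$. This is the dehomogenized Borel order \cite[Lemma 2.2]{KL}. A monomial ideal $J$ is strongly stable if and only if the set $N(J)$ of monomials outside $J$ is a lower set for $\ble$. The \emph{parent} of $u\neq1$ is $u/x_{\min u}$. A monomial $u\neq1$ of a strongly stable ideal is a minimal generator if and only if its parent is not in the ideal.

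A term order $\Omega$ on $S$ induces a term order $<$ on monomials, by comparing homogenizations of equal degree. This order refines $\ble$. For $I,J\in\mathsf S^n_p$, let $\mathfrak I,\mathfrak J$ be their sets of monomials of degree at most $r$. The definitions of \cite{KL} read as follows.
\begin{itemize}
\item The $\Omega$-degeneration graph has an edge $I\to J$ if $\mathfrak J\setminus\mathfrak I$ has a maximum for $\ble$ and $\mathfrak I\setminus\mathfrak J=\theta\cdot(\mathfrak J\setminus\mathfrak I)$ for a Laurent monomial $\theta>1$.
\item We have $I\ssucceq_\Omega J$ if, for all $i$, the $i$-th largest element of $\mathfrak I$ is at least the $i$-th largest element of $\mathfrak J$.
\end{itemize}
Every maximal element for $\ssucceq_\Omega$ is a source \cite[Proposition 5.3]{KL}.

The \emph{hyperplane section} of $J\in\mathsf S^n_p$ is the strongly stable ideal $H=(J:x_1^\infty)\cap\kk[x_2,\dots,x_n]$. Let $\mathsf H^n_p$ be the set of these sections, so that $\hh=|\mathsf H^n_p|$. We write $N(H)$ for the set of monomials of $\kk[x_2,\dots,x_n]$ outside $H$, and $p_H$ for the Hilbert polynomial of $S/HS$. The set $E(J)$ of monomials in $HS\setminus J$ is finite, and
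\[
p=p_H+|E(J)|.
\]
If $p$ is constant, then $\hh=1$ and all the inequalities above are trivial. So we assume $\deg p\geqslant1$.

We use two standard facts about the saturated lexicographic ideal. It has the least Hilbert function among the ideals with its Hilbert polynomial. Its hyperplane section $L$ satisfies $p_L=p-a$, where $a$ is the number of constant summands in the Gotzmann decomposition of $p$.

Finally, we set $x_+=\max(x,0)$ and $\pi(k)=\binom{k-1}{2}$.

\section{Sources of the degeneration graph}\label{sec:sources}

The first lemma is essentially \cite[Proposition 5.22]{KL}.

\begin{lemma}\label{lem:extra}
If $J$ is a source, then every element of $E(J)$ is smaller than every monomial of $J$. In particular, a source is determined by its hyperplane section.
\end{lemma}
\begin{proof}
Let $u$ be the largest element of $E(J)$ and let $v$ be the smallest monomial of $J$. If $u>v$, then $(N(J)\setminus\{u\})\cup\{v\}$ is a lower set. It defines an ideal $I\in\mathsf S^n_p$ with an edge $I\to J$, a contradiction. Hence $E(J)$ consists of the $p-p_H$ smallest monomials of $HS$.
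\end{proof}

The hyperplane section of a source is also constrained. A subscript on a set of monomials denotes the part of that degree.

\begin{lemma}\label{lem:exchange}
Let $J$ be a source with section $H$, and let $N=N(H)$. Let $v$ be a minimal generator of $H$ of degree $s$, and let $u\in N_s$ with $u>v$. Then $u$ is below a monomial of $N_{s+1}$ not divisible by $x_2$.
\end{lemma}
\begin{proof}
Suppose not. Choose a counterexample with $s$ largest, then $u$ largest and $v$ smallest. Let $\ell\leqslant\infty$ be the number of $i\geqslant0$ with $ux_2^i\in N$, and set
\[
A=\{ux_2^i\mid 0\leqslant i<\ell\},\qquad B=\{vx_2^i\mid 0\leqslant i<\ell\}.
\]

\emph{The set $A$ is an upper set of $N$.} Let $z=wx_2^k\in N$ be above $u$, with $x_2\nmid w$. If $\deg w>s$, the product of the $s+1$ largest variables of $w$ lies in $N$ and is above $u$, which is excluded. So $wx_2^{s-\deg w}$ is a monomial of $N_s$ above $u$. By the choice of $u$ it equals $u$, and $z\in A$.

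\emph{The set $N\cup B$ is a lower set.} Let $z\in H$ be below $vx_2^i\in B$. Choose $z_0\ble z$ minimal in $H$; it is a minimal generator, say of degree $s'\leqslant s+i$. If $s'>s$, then $z_0\ble vx_2^{s'-s}<ux_2^{s'-s}\in A$. By the previous step this is a counterexample in degree $s'$, which is excluded. If $s'<s$, then $z_0$ is below the parent of $v$, which is impossible. So $s'=s$ and $z_0\ble v$, whence $z_0=v$ and $z\in B$.

No element of $A$ is below an element of $B$, since otherwise $u\ble v$. Now put
\[
\mathcal B=\{zx_1^k\in J\mid z\in B,\ k\geqslant 0\},\qquad \mathcal A=(u/v)\,\mathcal B\subseteq N(J).
\]
The second step shows that $N(J)\cup\mathcal B$ is a lower set. Let $y\in N(J)$ be above an element of $\mathcal A$. Then $y$ is larger than a monomial of $J$, so $y\notin E(J)$ by Lemma \ref{lem:extra}. By the first step, $y=zx_1^k$ with $z\in A$. As $yv/u$ is above an element of $\mathcal B$, it lies in $J$, and so $y\in\mathcal A$.

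Therefore $(N(J)\setminus\mathcal A)\cup\mathcal B$ is a lower set with as many monomials as $N(J)$ in each degree. It defines an ideal $I\neq J$ in $\mathsf S^n_p$. The nonempty set $\mathfrak J\setminus\mathfrak I=\mathcal B_{\leqslant r}$ has the maximum $vx_2^ix_1^{r-s-i}$, where $i=\min(\ell-1,r-s)$. Hence $I\to J$ is an edge, a contradiction.
\end{proof}

In three variables this condition leaves no freedom. A related phenomenon for Betti numbers of stable ideals appears in \cite{Fr}.

\begin{proposition}\label{prop:P4}
Let $n=4$. If the sections of two sources of the same degeneration graph have the same Hilbert function, then the two sources coincide.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:extra}, it suffices to show that the sections $H,H'$ coincide. Suppose that $N=N(H)$ and $N'=N(H')$ first differ in degree $s$. Choose $u\in N_s\setminus N'_s$ and $v\in N'_s\setminus N_s$. By symmetry we may assume $u>v$. Note that $v$ is a minimal generator of $H$.

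Let $l$ be the largest integer with $x_4^lx_3^{s+1-l}\in N$. By Lemma \ref{lem:exchange}, $l$ exists and $|u|_4\leqslant l$. Moreover $l<s$, because $v\notin N$. Set $y_k=x_4^lx_3^{k-l}$ for $k>s$. This monomial is above $u$, so it is not in $N'$. Hence $N'_k$ has at most $l$ monomials not divisible by $x_2$, and
\[
|N_k|-|N_{k-1}|=|N'_k|-|N'_{k-1}|\leqslant l\qquad(k>s).
\]
If $y_k\in N$, then $N_k$ has at least $l+1$ monomials not divisible by $x_2$. So some $z\in N_{k-1}$ has $zx_2\in H$, and $zx_2$ is a minimal generator. In particular, there is a largest $k>s$ with $y_k\in N$. Fix this $k$ and the corresponding $z$.

Since $y_{k+1}\notin N$, Lemma \ref{lem:exchange} gives $y_k<zx_2$. Write $z=wx_2^i$ with $x_2\nmid w$. As $zx_2$ is not below $y_k$, we have $|w|_4>l$. By the choice of $l$, this forces $\deg w\leqslant s$. Thus $u'=wx_2^{s-\deg w}$ lies in $N_s$, and
\[
u'x_2^{k-s}=zx_2>y_k\geqslant ux_2^{k-s}.
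\]
So $u'>u>v$ and $|u'|_4>l$, contradicting Lemma \ref{lem:exchange}.
\end{proof}

We now show that a source need not be maximal, even if the term order is allowed to vary.

\begin{theorem}\label{thm:counter}
If $n\leqslant2$, then $\mm(\Omega)=\so(\Omega)=1$. If $n\geqslant3$ and $p=36t-148$, there is a degeneration graph such that $\mm(\Omega)<\so(\Omega)$ for every term order $\Omega$ inducing it.
\end{theorem}
\begin{proof}
For $n\leqslant2$ we have $\hh=1$. Let $n\geqslant3$, and consider the strongly stable ideals
\begin{align*}
J&=(x_2^{12},\,x_2^8x_3,\,x_2^7x_3^2,\,x_2^5x_3^3,\,x_2^4x_3^4,\,x_3^5)+(x_4,\dots,x_n),\\
J'&=(x_2^{11},\,x_2^{10}x_3,\,x_2^7x_3^2,\,x_2^5x_3^3,\,x_2^2x_3^4,\,x_2x_3^5,\,x_3^6)+(x_4,\dots,x_n).
\end{align*}
Each omits $36$ monomials in $x_2,x_3$, whose degrees add up to $184$. So both have Hilbert polynomial $36(t+1)-184=p$. The ideal $L=(x_2^{36},x_3,\dots,x_n)$ has Hilbert polynomial $p-446$, and $r=482$.

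Let $\Omega_0$ be a graded term order refining the weights $0,5,34,52$ on $x_0,\dots,x_3$, with increasing weights larger than $52r$ on the other variables. It satisfies
\begin{equation}\label{eq:three}
x_2^2>x_1^3x_3,\qquad x_1^3x_3^3>x_2^5,\qquad x_1^7>x_2 .
\end{equation}

\emph{Step 1: $J$ is a source for $\Omega_0$.} Suppose that $I\to J$ is an edge. Let $B=\mathfrak J\setminus\mathfrak I$ and $A=\mathfrak I\setminus\mathfrak J=\theta B$. The sets $A$ and $B$ have equally many monomials of degree $r$, since $I$ and $J$ have the same Hilbert function in degrees $r-1$ and $r$. No generator of $J$ involves $x_1$, so $A$ is closed under multiplication by $x_1$ up to degree $r$. Hence both sets reach degree $r$, and $\deg\theta=0$. Likewise $B$ is closed under division by $x_1$, so it contains a monomial $v$ not divisible by $x_1$. Write $\theta v=ux_1^k$ with $x_1\nmid u$. Then $u\notin J$, $v\in J$ and $k=\deg v-\deg u\geqslant0$. We show that $ux_1^k<v$, contradicting $\theta>1$.

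This is clear if $v$ involves some $x_i$ with $i\geqslant4$. If $|v|_3\geqslant|u|_3$, then $ux_1^k\ble v$. In the remaining case $|v|_3<|u|_3\leqslant4$. Subtract $5$ from each weight, so that $x_1,x_2,x_3$ have weights $0,29,47$. The first four generators of $J$ have weights $348,279,297,286$, and one of them divides $v$. On the other hand, $u$ divides one of $x_2^7x_3$, $x_2^6x_3^2$, $x_2^4x_3^3$, $x_2^3x_3^4$, which have weights $250,268,257,275$. So again $ux_1^k<v$.

\emph{Step 2: every $\Omega$ with the same graph as $\Omega_0$ satisfies \eqref{eq:three}.} Multiply the two sides of one of these inequalities by $x_3$. We get monomials $u,v\in L$ of degree at most $8$, incomparable for $\ble$. Let $E$ be the set of monomials of $L$ strictly below $u$ or $v$. Then $|E|\leqslant\binom{10}{3}=120$. Enlarge $E$ to $445$ elements by adding $x_2^{36},x_1x_2^{36},x_1^2x_2^{36},\dots$ The lower sets $N(L)\cup E\cup\{u\}$ and $N(L)\cup E\cup\{v\}$ define two adjacent ideals of $\mathsf S^n_p$. The direction of their edge tells whether $u>v$.

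\emph{Step 3: \eqref{eq:three} implies $J'\ssucceq_\Omega J$.} Write $u[s]=ux_1^{s-\deg u}$ for $\deg u\leqslant s\leqslant r$. The set $\mathfrak J'\setminus\mathfrak J$ consists of the $u_i[s]$, and $\mathfrak J\setminus\mathfrak J'$ consists of the $v_i[s]$, where
\[
u_1=x_2^{11},\quad u_2=x_2^3x_3^4,\quad u_3=x_2^2x_3^4,\qquad v_1=x_2^9x_3,\quad v_2=x_2^8x_3,\quad v_3=x_3^5 .
\]
It suffices to match the first set bijectively with the second so that every monomial goes to a smaller one. The first two inequalities of \eqref{eq:three} give
\begin{align*}
u_1[s]&>v_1[s+2]&&(11\leqslant s\leqslant r-2),\\
u_2[s]&>v_2[s-1]&&(10\leqslant s\leqslant r),\\
u_3[s]&>v_3[s+2]&&(6\leqslant s\leqslant r-2).
\end{align*}
Seven monomials remain on each side. For $s=7,8,9$ we have $u_2[s]>u_3[s]>v_3[s-2]$. Next, $u_1[r]>v_1[r]>v_2[r]$ and $u_1[r-1]>v_1[12]$. Finally, the third inequality of \eqref{eq:three} gives $v_1[11]=x_1x_2^9x_3<x_1^{50}x_2^2x_3$. Hence $u_3[r-1]>v_1[10]$ and $u_3[r]>v_1[11]$. This completes the matching.

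So for every $\Omega$ inducing the graph of $\Omega_0$, the ideal $J$ is a source and is not maximal.
\end{proof}

\section{Elementary components}\label{sec:elementary}

Extending the usual terminology for points, we call an irreducible component of a Hilbert scheme \emph{elementary} if its general member is connected. The next lemma is well known for Hilbert schemes of points, and the proof is the same in general.

\begin{lemma}\label{lem:product}
Let $Y_i$ be a component of $\Hilb^n_{p_i}$ for $i=1,\dots,k$, and assume that their general members are pairwise disjoint. The unions of these members are dense in a component $Y_1*\dots*Y_k$ of $\Hilb^n_{p_1+\dots+p_k}$. Every component is such a product of elementary components, uniquely up to order.
\end{lemma}
\begin{proof}
An infinitesimal deformation of a disjoint union is a tuple of deformations of the pieces. So the union map, defined on the open set of disjoint tuples in $\prod\Hilb^n_{p_i}$, is \'etale. Hence a point is generic in a component if and only if its image is. This proves the first assertion. For the second, apply the same remark to the tuple of connected components of the geometric generic member.
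\end{proof}

The disjointness assumption holds if all factors but one are zero-dimensional, or if $n\geqslant3$ and all factors have dimension at most one.

\begin{proposition}\label{prop:HF}
Let $H\in\mathsf H^n_p$, and let $Y_H$ be a component of $\Hilb^n_{p_H}$ containing $\operatorname{Proj}S/HS$. Then $Y_H$ is elementary, and its general member has the Hilbert function of $S/HS$. Consequently, $\cc$ is at least the number of Hilbert functions of the ideals in $\mathsf H^n_p$.
\end{proposition}
\begin{proof}
The ring $S/HS$ has depth at least $2$, so $X=\operatorname{Proj}S/HS$ satisfies $H^1(\mathcal I_X(s))=0$ for all $s$. For $0\leqslant s\leqslant r$, this vanishing persists near $[X]$, and $h^0(\mathcal I(s))$ is constant there by cohomology and base change. Thus nearby subschemes are connected and have the same Hilbert function. Multiplying $Y_H$ by $p-p_H$ reduced points gives a component of $\Hilb^n_p$. By Lemma \ref{lem:product}, it determines this Hilbert function.
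\end{proof}

Hilbert functions are also used to separate components in \cite{BCR}, where only the maximal ones are counted.

Next we recall the extremal curves of \cite{Ha94,MDP}. Let $k\geqslant2$ and $e\geqslant0$. In a plane of $\PP^3\subseteq\PP^n$, let $Q=P\cup\Lambda$, where $\Lambda$ is a line and $P$ is a general curve of degree $k-2$ (empty if $k=2$). Choose a surjection
\[
\mathcal I_{Q/\PP^3}\longrightarrow\mathcal I_{Q/\PP^3}\otimes\mathcal O_\Lambda=\mathcal O_\Lambda(-1)\oplus\mathcal O_\Lambda(1-k)\longrightarrow\mathcal O_\Lambda(e-1).
\]
Its kernel defines a locally Cohen--Macaulay curve $C(k,e)$ with cycle $P+2\Lambda$, degree $k$ and arithmetic genus $\pi(k-1)-e$.

\begin{lemma}\label{lem:extremal}
A component containing $C=C(k,e)$ is either elementary or the product of an elementary component and a line. If $\chi(\mathcal O_C)\geqslant3$, it is elementary.
\end{lemma}
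\begin{proof}
The general member is locally Cohen--Macaulay of pure dimension one. Suppose that it is a disjoint union $A\sqcup B$ of nonempty curves, and specialize it to $C$ over a discrete valuation ring. The flat limits $A_0,B_0\subseteq C$ have cycles adding up to $P+2\Lambda$, and $\chi(\mathcal O_{A_0})+\chi(\mathcal O_{B_0})=\chi(\mathcal O_C)$.

Suppose that the cycles are $P$ and $2\Lambda$. Let $\Lambda'\subset C$ be the Cohen--Macaulay double line. Then $A_0\supseteq P$ and $B_0\supseteq\Lambda'$ with finite colength, so $\chi(\mathcal O_C)\geqslant\chi(\mathcal O_P)+\chi(\mathcal O_{\Lambda'})$. This is false, because $C=P\cup\Lambda'$ and $P\cap\Lambda'\neq\emptyset$.

So in every such decomposition the cycles are $P+\Lambda$ and $\Lambda$. It follows that there are exactly two connected components, one of which is a line. Both are reduced, so $\chi(\mathcal O_C)\leqslant2$.
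\end{proof}

For $n\geqslant3$, $\rho\geqslant2$ and $i\geqslant1$, we fix a component $Z(\rho,i)$ containing the following curve of degree $\rho$:
\begin{itemize}
\item a smooth rational curve, if $i=1$;
\item two skew lines, if $i=2$ and $\rho=2$;
\item a smooth elliptic curve, if $i=2$ and $\rho\geqslant3$;
\item a curve $C(\rho,e)$ with $\chi(\mathcal O)=i$, if $i\geqslant3$.
\end{itemize}
These components are distinct, and all but $Z(2,2)$ are elementary. Their members have $0\leqslant\chi(\mathcal O)\leqslant i$.

\smallskip

For zero-dimensional factors we use two known families of elementary components of the Hilbert scheme of points of $\mathbb A^4$.
\begin{enumerate}[(a)]
\item The local algebras with Hilbert function $(1,4,10,s)$ form a component for each $s=6,7,8,9$ \cite{Je24}.
\item For $\alpha\geqslant\beta\geqslant2$, the bigraded algebra
\[
A=\kk[x,y,z,w]/\big((x,y)^\alpha+(z,w)^\beta+(xz-yw)\big)
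\]
has length $\alpha\beta(\alpha+\beta)/2$. It has trivial negative tangents and lies on a unique component, which is elementary. If $\beta\geqslant3$, the same holds for every quotient of $A$ by socle elements whose own socle is the piece of bidegree $(\alpha-1,\beta-1)$. See \cite[Theorems 1.3 and 1.4, Remark 1.5, Proposition 3.1]{SS}; the case $\alpha=\beta=2$ is due to \cite{IE}.
\end{enumerate}

\begin{lemma}\label{lem:points}
There are integers $1<\ell_1\leqslant\ell_2\leqslant\cdots$ such that, for every $n\geqslant4$, the Hilbert scheme of points of $\PP^n$ has distinct elementary components $P_1,P_2,\dots$ of these lengths, and
\[
\ell_1=8,\quad \ell_2=15,\quad \sum_{i=1}^{11}\ell_i=239,\quad\sum_{i=1}^{28}\ell_i=1147,\quad \ell_i\leqslant3i+24,\quad \lim_{i\to\infty}\frac{\ell_i}{i}=0 .
\]
\end{lemma}
\begin{proof}
The finite subschemes of $\mathbb A^n$ that are embedded by the projection to $\mathbb A^4$ form an open set of the Hilbert scheme. This open set is a vector bundle over the Hilbert scheme of $\mathbb A^4$. So we may work in $\mathbb A^4$.

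In (b), substitute $(x,y,z,w)=(1,\xi,\xi,1)$. This identifies the piece of $A$ of bidegree $(i,j)$, for $i<\alpha$ and $j<\beta$, with the polynomials in $\xi$ of degree at most $i+j$. Let $V$ be a space of even polynomials in the top bidegree. No $f\neq0$ has both $f$ and $\xi f$ in $V$, so $A/V$ has no socle outside the top bidegree. Hence for $\beta\geqslant3$ we can lower the length by any integer from $0$ to $\lfloor(\alpha+\beta)/2\rfloor$.

Near a graded algebra with trivial negative tangents, all subschemes are local with the same Hilbert function; this follows from \cite[Theorem 4.5]{Je19}. The Hilbert function $h$ of $A/V$ determines the socle degree $\alpha+\beta-2$, the number $\beta=\max_s h(s)/(s+1)$, and then $\dim V$. It also satisfies $h(2)\leqslant9$. So we obtain one component for each $(\alpha,\beta,\dim V)$, and these are distinct from each other and from those in (a).

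List all these components by increasing length. The lengths up to $64$ are
\[
8,15,24,35,48,63;\qquad 21\text{--}24;\qquad 24\text{--}27,\quad 39\text{--}42,\quad 56\text{--}60,\quad 60\text{--}64,
\]
coming from $\beta=2$, from (a) and from $\beta\geqslant3$ respectively. This gives the first four assertions.

Fix $\beta\geqslant3$. The length of $A$ is $\beta^3$ for $\alpha=\beta$, and it grows by at most $\beta(\alpha+\beta+1)$ from $\alpha$ to $\alpha+1$. Each $\alpha$ provides at least $(\alpha+\beta+1)/2$ components. Hence, for $x\geqslant63$,
\[
\#\{i\mid\ell_i\leqslant x\}\geqslant10+\sum_{\beta\geqslant3}\frac{(x-\beta^3)_+}{2\beta}\geqslant10+\frac{x-27}{6}+\frac{x-64}{8}+\frac{x-125}{24}\geqslant\frac{x-24}{3}.
\]
This proves $\ell_i\leqslant3i+24$ for $i\geqslant13$, and the list covers $i\leqslant12$. Since $\sum1/\beta$ diverges, the first inequality also gives $\ell_i/i\to0$.
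\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Projective spaces of small dimension}

\begin{theorem}\label{thm:small}
If $n\leqslant3$, then $\cc\geqslant\hh$. If $n=4$, then $\cc\geqslant\so(\Omega)$ for every term order $\Omega$.
\end{theorem}
\begin{proof}
A strongly stable ideal in at most two variables is determined by its Hilbert function. So the first claim follows from Proposition \ref{prop:HF}. The second follows from Propositions \ref{prop:P4} and \ref{prop:HF}.
\end{proof}

\subsection{Hilbert schemes of curves}

Let $n\geqslant4$ and $p=dt+1-g$. For $H\in\mathsf H^n_p$, the set $N(H)$ has $d$ elements and $p_H=dt+1-g(H)$, where
\[
g(H)=\sum_{1\neq u\in N(H)}(\deg u-1)\geqslant g .
\]
We call $H$ \emph{tame} if $x_2x_4\in H$, and \emph{wild} otherwise. Let $j(H)$ be the number of monomials of $N(H)$ that are not powers of $x_2$. If $H$ is wild, then $N(H)$ contains $x_2^2,x_3,x_4,x_2x_3,x_2x_4$. So $j(H)\geqslant4$ and $g(H)\geqslant3$.

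\begin{lemma}\label{lem:wild}
The number of wild $H\in\mathsf H^n_p$ with $j(H)\leqslant j$ is at most $W(j)=2^j-1-j-\binom{j+1}{3}$.
\end{lemma}
\begin{proof}
Let $U$ be the set of monomials of $N(H)$ not divisible by $x_2$. For $u\in U$, let $\eta(u)$ be the number of $i\geqslant0$ with $ux_2^i\in N(H)$. The parent map makes $U$ a tree with root $1$. The children of $u$ form an initial segment of $ux_3,ux_4,\dots$, and we order them in this way. Thus the abstract ordered tree, with the labels $\eta$, determines $H$. By strong stability, each child has a smaller label than its parent, and the labels of siblings weakly decrease.

Delete the root and list the labels of the remaining forest in postorder. That is, list the descendants of the first root, then the first root, then the other trees, each part recursively. We get a composition of $j(H)$. The first root is the first occurrence of the largest part, so by recursion the composition determines the labelled forest. Since $\eta(1)=d-j(H)$, it determines $H$.

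If $H$ is wild, then $\eta(x_3)\geqslant\eta(x_4)\geqslant2$. The number of compositions of $i$ with at least two parts larger than $1$ is $2^{i-1}-1-\binom i2$. Summing over $1\leqslant i\leqslant j$ gives $W(j)$.
\end{proof}

For $j\geqslant4$ we set
\[
\tau_2=\tbinom{j-1}{2},\qquad\tau_3=\tbinom{j-2}{2}-1,\qquad\tau_4=\tbinom{j-3}{2}-2,\qquad\tau_5=\tbinom{j-4}{2}-4 .
\]
Let $\varphi(x)=x_+(x_++1)/2$, a convex nondecreasing function, and define
\begin{equation}\label{eq:F}
F(j)=\sum_{\mathcal P}\sum_{\rho=2}^4\Big(\varphi\big(\tau_{\rho+1}-b(\mathcal P)\big)+\big(\tau_\rho-b(\mathcal P)\big)_+\Big).
\end{equation}
Here $\mathcal P$ runs over the finite multisets of components $P_i$ from Lemma \ref{lem:points}, and $b(\mathcal P)$ is the total length.

\begin{lemma}\label{lem:disconnected}
If some wild $H\in\mathsf H^n_p$ has $j(H)=j$, then $\Hilb^n_p$ has at least $F(j)$ components whose general member has disconnected one-dimensional part.
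\end{lemma}
\begin{proof}
Let $h=d-j$. The powers of $x_2$ in $N(H)$ contribute $\pi(h)$ to $g(H)$. The other $j$ monomials have degree at most $h-1$, because $x_2^{\deg u}\ble u$. Their degrees form an interval, and they include $x_3,x_4,x_2x_3,x_2x_4$. So their smallest degrees are at most $1,1,2,2,3$, in this order. With $(c_2,c_3,c_4,c_5)=(0,1,2,4)$ and $2\leqslant\rho\leqslant\min(5,j)$, we obtain
\[
g(H)\leqslant\pi(h)+c_\rho+(j-\rho)(h-2).
\]
Since $\pi(d-\rho)=\pi(h)+(j-\rho)(h-1)+\binom{j-\rho}{2}$, this gives
\begin{equation}\label{eq:slack}
\pi(d-\rho)-g(H)\geqslant\tau_\rho .
\end{equation}
In the only omitted case, $(j,\rho)=(4,5)$, the number $\tau_5$ is negative and contributes nothing to \eqref{eq:F}.

Fix $\rho\in\{2,3,4\}$ and $\mathcal P$, and let $b=b(\mathcal P)$. Choose $i\geqslant1$ and a component $Y$ in one of two ways:
\begin{itemize}
\item $Y$ contains $C(d-\rho,e)$, where $e\geqslant0$ and $e+i+b\leqslant\tau_{\rho+1}$;
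\item $Y$ contains a smooth plane curve of degree $d-\rho$, where $i+b\leqslant\tau_\rho$.
\end{itemize}
The number of choices is the corresponding summand of \eqref{eq:F}. By \eqref{eq:slack}, the curves of $Y$ have genus at least $g(H)+i+b$. Hence the product of $Y$, $Z(\rho,i)$ and the members of $\mathcal P$ has Hilbert polynomial $p$ minus a nonnegative constant. Adding reduced points, we get a component of $\Hilb^n_p$ with at least two one-dimensional elementary factors.

It remains to recover the choices from the elementary factors. By Lemma \ref{lem:extremal}, exactly one factor is a curve of genus at least $2$, and $Y$ is either this factor or its product with a line. As $Z(\rho,i)$ contributes either no line or two lines, the parity of the number of lines tells which case occurs. This determines $Y$, then $Z(\rho,i)$. The zero-dimensional factors determine $\mathcal P$.
\end{proof}

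\begin{lemma}\label{lem:numbers}
We have $F(j)\geqslant W(j)$ for all $j\geqslant4$.
\end{lemma}
\begin{proof}
For $j\leqslant13$, keep in \eqref{eq:F} only the four multisets with $b=0,8,15,16$. This gives
\[
\begin{array}{c|cccccccccc}
j&4&5&6&7&8&9&10&11&12&13\\\hline
F(j)\geqslant&3&11&34&92&238&572&1267&2560&4736&8099\\
W(j)&1&6&22&64&163&382&848&1816&3797&7814
\end{array}
\]

For $j\geqslant14$ we show that $F(j)\geqslant2^j$. Consider the $\binom{K+M}{K}$ multisets with at most $M$ members, taken from $P_1,\dots,P_K$. Each $P_i$ has average multiplicity $M/(K+1)$. So the average of $b$ is $M\mu_K$, where $\mu_K=(\ell_1+\dots+\ell_K)/(K+1)$. By Jensen's inequality,
\begin{equation}\label{eq:Jensen}
F(j)\geqslant\binom{K+M}{K}\,\varphi\Big(\tbinom{j-2}{2}-1-M\mu_K\Big).
\end{equation}
Lemma \ref{lem:points} gives $\mu_{11}\leqslant20$ and $\mu_{28}\leqslant40$. Substituting in \eqref{eq:Jensen}, we find
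\[
\begin{array}{c|ccccccccccccc}
j&14&15&16&18&21&24&28&33&40&50&63&78&94\\\hline
K&11&11&11&11&11&11&11&28&28&28&28&28&28\\
M&2&3&3&4&6&9&13&10&16&26&42&66&98\\
\log_2F(j)\geqslant&14&15&17&20&23&27&32&39&49&62&77&93&107
\end{array}
\]
As $F$ is nondecreasing, this covers $14\leqslant j\leqslant107$.

For $j\geqslant108$, put $s=\lfloor j/6\rfloor\geqslant18$, $K=3s$ and $M=4s-25$. From $\ell_i\leqslant3i+24$ we get $\mu_K\leqslant\frac92s+24$. So the argument of $\varphi$ in \eqref{eq:Jensen} is at least
\[
(18s^2-15s+2)-(4s-25)\big(\tfrac92s+24\big)\geqslant602,
\]
and $\varphi(602)>2^{17}$. It suffices to prove $\binom{7s-25}{3s}\geqslant2^{6s-12}$. For $s=18$ we have $\binom{101}{54}>10^{29}>2^{96}$. From $s$ to $s+1$, the binomial coefficient is multiplied by
\[
\frac{(7s-24)\cdots(7s-18)}{(3s+1)(3s+2)(3s+3)(4s-24)\cdots(4s-21)}\geqslant\Big(\frac{7(7s-22)}{25s-84}\Big)^7>1.9^7>2^6,
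\]
where we bounded the denominator by the inequality of arithmetic and geometric means.
\end{proof}

\begin{theorem}\label{thm:curves}
If $\deg p\leqslant1$, then $\cc\geqslant\hh$ for every $n$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:small}, we may assume $n\geqslant4$. If $H$ is tame, then the monomials of $N(H)$ of degree at least $2$ involve only $x_2$ and $x_3$. Hence distinct tame sections have distinct Hilbert functions. By Proposition \ref{prop:HF}, they give distinct components whose general member has connected one-dimensional part.

If there are wild sections, let $j$ be the largest value of $j(H)$ among them. There are at most $W(j)$ of them by Lemma \ref{lem:wild}. By Lemmas \ref{lem:disconnected} and \ref{lem:numbers}, there are at least $W(j)$ further components.
\end{proof}

\subsection{Arbitrary Hilbert polynomials}

Let $a$ be the number of constant summands in the Gotzmann decomposition of $p$. We bound $\hh$ in terms of $a$ alone.

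\begin{proposition}\label{prop:count}
There is an absolute constant $C$ such that $\hh\leqslant\exp(C\sqrt a)$.
\end{proposition}
\begin{proof}
For a nonzero strongly stable ideal $H\subseteq\kk[x_2,\dots,x_n]$, let $\delta(H)$ be the number of constant summands of $p_H$. We allow $H=(1)$, with $p_H=0$. If $H\in\mathsf H^n_p$, then $\delta(H)\leqslant a$ and $\Delta p_H=\Delta p$, where $\Delta p(t)=p(t)-p(t-1)$. Let $\nu(a)$ be the supremum, over all $n$ and $q$, of the number of $H$ with $\Delta p_H=q$ and $\delta(H)\leqslant a$. It suffices to find an absolute constant $C_1$ such that
\begin{equation}\label{eq:rec}
\nu(0)=1,\qquad\nu(a)\leqslant\nu(\lfloor a/2\rfloor)\exp(C_1\sqrt a)\quad(a\geqslant1).
\end{equation}

Fix $q\neq0$, with $k$ constant and $D$ nonconstant summands. Given $H$, let $H'=H:x_2^\infty$, and let $M$ be the finite set of monomials in $H'\setminus H$. The ideal $H'$ is generated in $x_3,\dots,x_n$, so it is an object of the same kind for $\PP^{n-1}=\operatorname{Proj}\kk[x_1,\dots,x_n]$. There it has Hilbert polynomial $q-|M|$. Write $\delta=\delta(H)$ and $\delta'=\delta(H')=k-|M|$.

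\emph{Step 1: numerical bounds.} In $\kk[x_2,\dots,x_n]$, the ideal $H'$ is saturated with Hilbert polynomial $\Delta q$, so it is $D$-regular. Let $L'$ be the saturated lexicographic ideal with this polynomial. Let $f$ and $f_0$ be the Hilbert functions of the quotients of $\kk[x_1,\dots,x_n]$ by $H'$ and $L'$. Then $f\geqslant f_0$. Both quotients are zero or have depth at least $2$, so $f(s)-f_0(s)=\delta'$ for $s\geqslant D-2$. Counting monomials, and comparing with the Gotzmann decomposition, we have for large $t$
\[
\sum_{s\leqslant t}f(s)+\sum_{u\in M}(t+1-\deg u)=p_H(t)=\sum_{s\leqslant t}f_0(s)+\sum_{i=0}^{k-1}(t+1-D-i)+\delta .
\]
Therefore
\begin{equation}\label{eq:defect}
\delta\geqslant\binom k2+2\delta'+\sum_{u\in M}(D-\deg u).
\end{equation}

Let $h\geqslant0$ be least such that all monomials of $M$ have degree less than $D+h$. Suppose $h>0$. Take an element of $M$ of top degree and pass to parents until reaching a minimal generator $v$ of $H'$, as in \cite{EK}. Then $\deg v\leqslant D$, and $M$ contains the $h$ monomials $vx_2^i$ of degrees $D,\dots,D+h-1$. Let $M^\circ$ be the rest of $M$, with $M^\circ=M$ if $h=0$. Put $j=k-h=|M^\circ|+\delta'$. Since $\binom k2=\binom h2+\binom j2+hj$, inequality \eqref{eq:defect} gives
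\[
\delta\geqslant\binom j2+2\delta'+\sum_{u\in M^\circ}(D+h-\deg u).
\]
Every term of the last sum is positive. Hence
\begin{equation}\label{eq:bounds}
\delta\geqslant\binom{j+1}{2}+\delta'\geqslant2\delta',\qquad\sum_{u\in M}(D-\deg u)_+\leqslant\delta .
\end{equation}

\emph{Step 2: parents of generators.} Let $T(H)$ be the set of $u\in N(H)$ such that $ux_{\min u}^i\in H$ for large $i$. It is closed under taking parents, and it contains the parents of the minimal generators of $H$. Moreover $T(H)\subseteq M\cup T(H')$. By induction on $\deg q$, we get $|T(H')|\leqslant D$ and $|T(H)|\leqslant D+k$. List $T(H')$ by increasing degree as $w_0,w_1,\dots$ Then $\deg w_i\leqslant i<D$.

\emph{Step 3: counting $M$ for fixed $H'$.} Let $R$ be obtained from $M$ by deleting the monomials $vx_2^i$ of degree larger than $D+1$. Then $|R|\leqslant j+2$. The parent map makes $R$ a forest, whose roots are minimal generators of $H'$. By strong stability, the elements of $R$ with a given parent $w$ form an initial segment of the list of monomials $wx_l\in H'$, $2\leqslant l\leqslant\min w$. So $M$ is determined by the following data.
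\begin{itemize}
\item The multiset of the parents of the roots. (If $H'=(1)$, the only root is $1$.) For a root $u$ with parent $w_i$ we have $1\leqslant D-i\leqslant D-\deg u+1$. By \eqref{eq:bounds}, the numbers $D-i$ form a partition of an integer at most $\delta+j+2$.
\item The shape of $R$ as an ordered forest, with the roots in lexicographic order. There are at most $4^{j+3}$ shapes.
\item The root $v$, if anything was deleted. The number of deleted monomials is then known, because $|M|=k-\delta'$.
\end{itemize}
By \eqref{eq:bounds}, $j\leqslant\sqrt{2a}$ and $\delta'\leqslant a/2$. The number of partitions of integers at most $x$ is $\exp(O(\sqrt x))$. This proves the inequality in \eqref{eq:rec}.

Finally, let $\delta=0$. Then $\delta'=j=0$, and $H'$ is unique by induction on $\deg q$. If $k=0$, then $M$ is empty. Otherwise $M=\{vx_2^i\mid i<k\}$ with $\deg v=D$. So $v=1$ if $D=0$, and $v$ is the first child of $w_{D-1}$ in $H'$ if $D>0$. Thus $\nu(0)=1$.
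\end{proof}

\begin{theorem}\label{thm:general}
There is an absolute constant $\kappa$ such that $\cc\geqslant\hh$ whenever $\hh>\kappa$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:small}, we may assume $n\geqslant4$. Let $L$ be the section of the lexicographic ideal, so that $p_L=p-a$. Let $M=\lfloor\sqrt a\rfloor$, and let $K$ be the number of $i$ with $\ell_i\leqslant M$. Multiply $Y_L$ by at most $M$ components taken from $P_1,\dots,P_K$, with repetitions allowed, and add reduced points to reach the polynomial $p$. By Lemma \ref{lem:product}, for $a\geqslant1$ we get
\[
\cc\geqslant\binom{K+M}{M}\geqslant(K/M)^M .
\]
By Lemma \ref{lem:points}, $K/M$ depends only on $a$ and tends to infinity with $a$. So there is an absolute constant $a_0$ such that $\cc\geqslant\exp(C\sqrt a)$ for $a\geqslant a_0$, where $C$ is the constant of Proposition \ref{prop:count}. Put $\kappa=\exp(C\sqrt{a_0})$. If $\hh>\kappa$, that proposition gives $a>a_0$, and then $\cc\geqslant\exp(C\sqrt a)\geqslant\hh$.
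\end{proof}

\end{document}
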